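\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ahas}{\mathrm{Alg}^*_\ell}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\iso}{\overset{\cong}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inc}{inc}
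\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Two idempotents and Karoubi's fundamental theorem]{Two idempotents and the bivariant form of Karoubi's fundamental theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a commutative $*$-ring in which $1$ is of the form $\lambda+\lambda^*$. Corti\~nas and Vega deduced from Karoubi's fundamental theorem that an analogous statement holds in their bivariant category $kk^h$. We prove the bivariant statement directly from homotopy invariance, stability and excision, using neither Karoubi's theorem nor any $K$-theory. The proof computes in two ways the universal $*$-algebra on two idempotents $e,f$ with $e^*=1-e$ and $f^*=1-f$: first with $2\times 2$ matrices, and then with one explicit homotopy.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\ell$ is a commutative unital ring with involution, and $\lambda\in\ell$ satisfies
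\begin{equation}\label{lambda}
\lambda+\lambda^*=1.
\end{equation}
We work in the category $\ahas$ of not necessarily unital $\ell$-algebras with semilinear involution, and abbreviate $L\otimes_\ell A$ to $LA$. Polynomial variables are self-adjoint. Put $P=t\ell[t]$ and $\Omega=t(1-t)\ell[t]$. The \emph{homotopy fiber} of a $*$-homomorphism $g:B\to C$ is
\[
P_g=\{(b,c)\in B\oplus PC: g(b)=c(1)\}.
\]
Let $\Lambda$ be $\ell\oplus\ell$ with the involution $(x,y)^*=(y^*,x^*)$. If $\epsilon\in\ell$ is \emph{unitary}, that is, $\epsilon\epsilon^*=1$, then ${}_\epsilon M_2$ denotes $M_2(\ell)$ with
\[
\begin{bmatrix}a&b\\ c&d\end{bmatrix}^*=\begin{bmatrix}d^*&\epsilon b^*\\ \epsilon^*c^*&a^*\end{bmatrix}.
\]
The forgetful and hyperbolic maps of hermitian $K$-theory come from the $*$-homomorphisms
\[
\eta:\ell\to\Lambda,\quad \eta(x)=(x,x),\qquad\quad \phi:\Lambda\to{}_1M_2,\quad \phi(x,y)=\diag(x,y).
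\]
Set $V=P_\eta$ and $U=P_\phi$.

By a \emph{homology theory} we mean a functor from $\ahas$ to a triangulated category which is homotopy invariant, stable and excisive, in the sense of Definition \ref{defi:theory}. As in \cite{cv}, $[1]$ is the inverse of the suspension. The functor $j^h:\ahas\to kk^h$ of Corti\~nas and Vega \cite{cv} is a homology theory by its defining properties. The purpose of this article is to give a short proof of their main result, \cite[Theorem 1.6]{cv}, which is the case $H=j^h$ of the following statement.

\begin{thm}\label{thm:main}
Let $\ell$ satisfy \eqref{lambda}, let $\epsilon\in\ell$ be unitary and let $H:\ahas\to\fT$ be a homology theory. There is an isomorphism, natural in $A\in\ahas$,
\[
H({}_\epsilon M_2VA)\cong H({}_{-\epsilon}M_2UA)[1].
\]
\end{thm}

The proof in \cite{cv} starts from Karoubi's fundamental theorem for the hermitian $K$-theory of unital rings \cite{kar}, which in turn depends on a Witt group computation of Clauwens (see \cite[Remark 11.2]{cv}). To carry that theorem over to $kk^h$, it constructs homotopy hermitian $K$-theory $KH^h$ with its cup products, identifies $KH^h$ with $kk^h(\ell,-)$ compatibly with products, and shows that $U$ and $V$ are invertible. There are other approaches to the classical theorem, in varying generality, through Sturm sequences \cite{bl}, dg categories \cite{sch} and Poincar\'e $\infty$-categories \cite{nine}. They concern hermitian $K$-theory itself, and so would replace only the first of these steps. We know of no earlier proof of the bivariant theorem that is independent of the classical one.

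The proof given here needs none of these steps, and uses no result of \cite{cv}. Consider the coproduct $Q=\Lambda\amalg_\ell\Lambda$ of unital $*$-algebras, and the kernel $q$ of the fold map $Q\to\Lambda$. On the one hand, $Q$ is the universal algebra on two idempotents, so it is an algebra of $2\times2$ matrices over $\ell[t]$. Its involution turns out to be that of ${}_{-1}M_2$, because the adjugate of a rank one idempotent $e$ is $1-e$. This is where the sign in the theorem comes from. One reads off from the matrices that $q$ is equivalent to the homotopy fiber $U_-$ of the diagonal embedding $\Lambda\to{}_{-1}M_2$. On the other hand, $Q$ behaves as a homotopy pushout of $\Lambda\leftarrow\ell\to\Lambda$, so that $H(q)$ is a cone of $H(\eta)$. Together these give
\[
H(V)\cong H(q)[1]\cong H(U_-)[1].
\]
Homotopy invariance is essential to the argument. We do not reprove Karoubi's original theorem, nor do we compare our isomorphism with the product with his periodicity element.

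Both computations have antecedents. The matrix description of the algebra generated by two idempotents is classical; see \cite{dsw} and its references. The homotopy used in the second computation is a variant of Cuntz's rotation for free products \cite{cuntz}. Its algebraic versions \cite[Theorem 7.1.1]{ct} and \cite[Proposition 7.1]{cv} require retractions onto the amalgamated subalgebra, and in general $\eta$ has none. For $C^*$-algebras, free products without retractions were treated by Germain \cite{ger}, Thomsen \cite{tho} and Fima and Germain \cite{fg}. Our infinite block matrices are modelled on the free product representations of that theory and on the construction of Julg and Valette for trees \cite{jv}; see \cite{nico} for groups acting on trees in algebraic $kk$-theory. The idea of using $\lambda$ and an indefinite form to make a polynomial rotation respect the involution is taken from \cite[Lemma 5.4]{cv}.

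Section \ref{sec:prelis} lists the axioms and their formal consequences. In Section \ref{sec:u} we describe $Q$ by matrices and compare $q$ with $U_-$ (Proposition \ref{prop:u}). Section \ref{sec:v} contains the homotopy (Proposition \ref{prop:rot}) and the comparison of $q$ with $V$ (Corollary \ref{coro:v}). The theorem is deduced in Section \ref{sec:fund}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Extensions}
An \emph{extension} $A\into B\onto C$ is a short exact sequence in $\ahas$. We call it \emph{semi-split} if $B\to C$ has an $\ell$-linear section that preserves the involution. Such an extension is semi-split under each of the conventions allowed in \cite{cv}, and its tensor product with any $*$-algebra is again a semi-split extension.

\begin{lem}\label{lem:free}
An extension $A\into B\onto C$ in which $C$ is a free $\ell$-module is semi-split.
\end{lem}
\begin{proof}
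Choose a linear section $\sigma$. Then $c\mapsto\lambda\sigma(c)+\lambda^*\sigma(c^*)^*$ is a linear section that preserves the involution.
\end{proof}

\subsection{Homology theories}
For a set $X$, let $M_X$ be the algebra of finitely supported $X\times X$ matrices over $\ell$, with $(a^*)_{xy}=a_{yx}^*$. We write $E_{xy}$ for the matrix units, and call the maps $A\to M_XA$, $a\mapsto E_{xx}a$, \emph{corner inclusions}. Any two of them differ by an automorphism of $M_XA$. Let $M_\pm$ be $M_2(\ell)$ with $(a^*)_{ij}=(-1)^{i+j}a_{ji}^*$.

\begin{defi}\label{defi:theory}
A \emph{homology theory} is a functor $H:\ahas\to\fT$ to a triangulated category, with the following properties.
\begin{itemize}
\item[i)] \emph{Homotopy invariance.} $H$ inverts $A\to A[t]$ for every $A$.
\item[ii)] \emph{Stability.} There is an infinite set $X$ such that, for every $A$, $H$ inverts the corner inclusions $A\to M_XA$ and the map $A\to M_\pm A$, $a\mapsto E_{11}a$.
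\item[iii)] \emph{Excision.} Each semi-split extension $A\into B\onto C$ comes with a map $\partial$, natural for maps of extensions, that fits into a distinguished triangle
\[
H(C)[1]\overset{\partial}{\longrightarrow}H(A)\longrightarrow H(B)\longrightarrow H(C).
\]
\end{itemize}
\end{defi}

From now on $H$ is a homology theory, and an \emph{equivalence} is a $*$-homomorphism that $H$ inverts. We shall use the following formal facts freely. By i), the two ends of a \emph{homotopy}, that is, of a $*$-homomorphism $A\to B[t]$, have the same image under $H$. By iii), $H(0)=0$. Hence $H(PB)=0$ for all $B$, in view of the homotopy $b(t)\mapsto b(st)$. Finally, if the outer components of a map of semi-split extensions are equivalences, then so is the middle one.

\subsection{Infinite matrices}
Let $\N=\{1,2,\dots\}$. For $B\in\ahas$, let $\cC(B)$ be the algebra of $\N\times\N$ matrices over $B$ having finitely many nonzero entries in each row and in each column, with the involution
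\begin{equation}\label{eq:invo}
(a^*)_{ij}=(-1)^{i+j}a_{ji}^*.
\end{equation}
On the diagonal block given by any two consecutive indices, this is the involution of $M_\pm B$. Let $\cM B\subset\cC(B)$ consist of the finitely supported matrices. If $N$ is a $*$-ideal of $B$, then $\cM N$ is a $*$-ideal of $\cC(B)$.

\begin{lem}\label{lem:corner}
For odd $n$, the map $\iota_n:B\to\cM B$, $b\mapsto E_{nn}b$, is an equivalence.
\end{lem}
\begin{proof}
Cutting into $2\times2$ blocks identifies $\cM B$ with $M_\N M_\pm B$, and $\iota_n$ with the equivalence $B\to M_\pm B$ followed by a corner inclusion. So it is enough to see that every corner inclusion $A\to M_\N A$ is an equivalence. Its composite with a corner inclusion $M_\N A\to M_XM_\N A$ becomes a corner inclusion $A\to M_XA$ under a bijection $X\times\N\cong X$. These last two maps are equivalences, and hence so is the first.
\end{proof}

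\subsection{Idempotents}
Let $R$ be a unital $*$-algebra. We call an idempotent $a\in R$ \emph{isotropic} if $aa^*=a^*a=0$, and \emph{hyperbolic} if $a+a^*=1$. Hyperbolic idempotents are isotropic. An isotropic idempotent $a$ determines a $*$-homomorphism
\[
i_a:\Lambda\to R,\quad i_a(x,y)=xa+ya^*,
\]
which is unital exactly when $a$ is hyperbolic. Thus $\Lambda$ is the universal unital $*$-algebra on a hyperbolic idempotent, namely $(1,0)$.

\section{The algebra of two hyperbolic idempotents}\label{sec:u}

Let $Q$ be the universal unital $*$-algebra on two hyperbolic idempotents:
\[
Q=\ell\langle e,f\rangle/(e^2-e,\ f^2-f),\qquad e^*=1-e,\quad f^*=1-f.
\]
Let $\nabla:Q\to\Lambda$ be the unital $*$-homomorphism that sends both $e$ and $f$ to $(1,0)$, and put $q=\Ker\nabla$.

\begin{lem}\label{lem:matrix}
There is an injective $*$-homomorphism $\rho:Q\to{}_{-1}M_2[t]$ such that
\[
\rho(Q)=\begin{bmatrix}\ell[t]&t\ell[t]\\ (1-t)\ell[t]&\ell[t]\end{bmatrix},\qquad
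\rho(q)=\begin{bmatrix}t\ell[t]&t\ell[t]\\ (1-t)\ell[t]&t\ell[t]\end{bmatrix}.
\]
In particular, $Q$ and $q$ are free $\ell$-modules.
\end{lem}
\begin{proof}
The matrices
\[
\rho(e)=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad \rho(f)=\begin{bmatrix}1-t&t\\1-t&t\end{bmatrix}
\]
are hyperbolic idempotents of ${}_{-1}M_2[t]$, so they define a unital $*$-homomorphism $\rho$. Let $z=(e-f)^2$. Then $\rho(z)=t$, and in $Q$ we have
\[
ez=ze=e-efe,\qquad fz=zf=f-fef,\qquad fe=e+f-ef-z.
\]
Hence $z$ is central, and the $\ell[z]$-span of $1,e,f,ef$ is stable under left multiplication by $e$ and $f$, so it is all of $Q$. Equivalently, $Q$ is spanned over $\ell[z]$ by $e$, $1-e$, $ef$ and $(1-e)f$. The images of these four elements are
\[
E_{11},\qquad E_{22},\qquad (1-t)E_{11}+tE_{12},\qquad (1-t)E_{21}+tE_{22}.
\]
They form an $\ell[t]$-basis of the first matrix algebra in the statement. Thus $\rho$ maps $Q$ bijectively onto that algebra. For $x\in Q$, the matrix $\rho(x)$ is lower triangular at $t=0$, so taking its diagonal there is a homomorphism $Q\to\Lambda$. This homomorphism agrees with $\nabla$ on $1$, $e$ and $f$, which gives the description of $\rho(q)$.
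\end{proof}

We identify $Q$ with $\rho(Q)$. Since $\phi$ is injective, $U$ is the algebra of those $m\in{}_1M_2[t]$ for which $m(0)=0$ and $m(1)$ is diagonal. Let $U_-$ be the same algebra with the involution of ${}_{-1}M_2[t]$. Then
\[
U_-=\begin{bmatrix}P&\Omega\\ \Omega&P\end{bmatrix}\subset q.
\]

\begin{prop}\label{prop:u}
The inclusion $U_-\to q$ is an equivalence.
\end{prop}
\begin{proof}
Let $\Delta\subset T\subset{}_{-1}M_2$ be the diagonal and the upper triangular matrices. The map $m\mapsto(m(0),m(1))$ gives a map of extensions, both semi-split by Lemma \ref{lem:free}:
\[
\xymatrix{{}_{-1}M_2\Omega\ar@{=}[d]\ar[r]&U_-\ar[d]\ar[r]&0\oplus\Delta\ar[d]\\
{}_{-1}M_2\Omega\ar[r]&q\ar[r]&\ell E_{21}\oplus T.}
\]
Multiplying the off-diagonal entries by a variable $s$ is a homotopy from the projection of $\ell E_{21}\oplus T$ onto $0\oplus\Delta$ to the identity. So the right vertical map is an equivalence, and therefore so is the middle one.
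\end{proof}

\begin{lem}\label{lem:sign}
For unitary $\epsilon\in\ell$, the $*$-algebras ${}_\epsilon M_2U_-$ and ${}_{-\epsilon}M_2U$ are isomorphic.
\end{lem}
\begin{proof}
Let $*$ and $\dagger$ be the involutions of ${}_\epsilon M_2\otimes_\ell{}_{-1}M_2[t]$ and ${}_{-\epsilon}M_2\otimes_\ell{}_1M_2[t]$, and identify both algebras with $M_4(\ell[t])$. Replacing $\epsilon$ by $-\epsilon$ composes the involution of ${}_\epsilon M_2$ with conjugation by $\diag(1,-1)$. Hence $x^\dagger=\delta x^*\delta$, where $\delta=\diag(1,-1,-1,1)$. For $w=\diag(1,1,1,-1)$ we have $w^*=\diag(-1,1,1,1)$, so $\delta w^*=w^*\delta=-w$ and
\[
(wxw)^\dagger=\delta w^*x^*w^*\delta=wx^*w.
\]
Conjugation by $w$ only changes the signs of some entries, so it restricts to the desired isomorphism.
\end{proof}

\section{Coproducts and the algebra \texorpdfstring{$V$}{V}}\label{sec:v}

We now relax one relation of $Q$. Let $F=\Lambda\amalg_\ell(\Lambda\oplus\ell)$ be the universal unital $*$-algebra on a hyperbolic idempotent $e$ and an isotropic idempotent $f$. Put $p=1-f-f^*$, and consider the $*$-subalgebras
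\[
D_I=\ell f+\ell f^*,\qquad D_J=\ell p,\qquad D=D_I+D_J.
\]
Let $I$ and $J$ be the ideals of $F$ generated by $D_I$ and $D_J$. They are $*$-ideals, and by the universal properties
\[
F/I=\Lambda,\qquad F/J=Q.
\]
The maps $F\to F/I=\Lambda$ and $F\to Q\overset{\nabla}{\to}\Lambda$ send $xf+yf^*+zp$ to $(z,z)$ and $(x,y)$ respectively, for $x,y,z\in\ell$. Hence the orthogonal idempotents $f,f^*,p$ are linearly independent. So $D_I\cong\Lambda$ and $D_J\cong\ell$, and both are ideals of $D=D_I\oplus D_J$. Note that $1\in D$.

\begin{prop}\label{prop:rot}
For $N=I$ and for $N=J$, the inclusion $\inc:D_N\to N$ is an equivalence.
\end{prop}
\begin{proof}
We shall construct a $*$-homomorphism $\beta:N\to\cM D_N$ such that
\begin{equation}\label{eq:goal}
\beta\circ\inc=\iota_3,\qquad \cM(\inc)\circ\beta\ \text{ is homotopic to }\ \iota_1:N\to\cM N.
\end{equation}
This suffices. Indeed, by Lemma \ref{lem:corner}, $H(\beta)$ then has both a right and a left inverse, so it is invertible, and so is $H(\inc)=H(\beta)^{-1}H(\iota_3)$.

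We need two matrices with central entries. By \eqref{lambda},
\[
h=\begin{bmatrix}\lambda&\lambda^*\\ \lambda&\lambda^*\end{bmatrix}
\]
is a hyperbolic idempotent of $M_\pm$. Next let $\mu=\lambda(t-t^3)$ and $(v_1,v_2,v_3)=(1-t^2,\ \mu,\ t+\mu)$. Since $\mu+\mu^*=t-t^3$, we have
\[
v_1^*v_1-v_2^*v_2+v_3^*v_3=(1-t^2)^2+t^2+t(t-t^3)=1.
\]
Therefore
\[
r=\begin{bmatrix}v_1\\v_2\\v_3\end{bmatrix}\begin{bmatrix}v_1^*&-v_2^*&v_3^*\end{bmatrix}\in M_3(\ell[t])
\]
is idempotent. It is self-adjoint for \eqref{eq:invo}, and $r(0)=E_{11}$, $r(1)=E_{33}$.

Put $(c,k)=(0,0)$ if $N=I$ and $(c,k)=(e,h)$ if $N=J$; in both cases $c\in F$ and $k\in M_\pm$ are isotropic idempotents. Consider the following block diagonal elements of $\cC(F[t])$:
\begin{align*}
\hat e&=\diag(e,e)\oplus h\oplus h\oplus\cdots,\\
\hat f&=\bigl(rf+(1-r)c\bigr)\oplus k\oplus k\oplus\cdots.
\end{align*}
The first block of $\hat e$ has size $2$ and that of $\hat f$ has size $3$, so the remaining blocks are staggered. Block by block, $\hat e$ is a hyperbolic idempotent and $\hat f$ is an isotropic one. For the first block of $\hat f$ this holds because $r$ and $1-r$ are orthogonal self-adjoint idempotents that commute with the elements of $F$. Thus $e\mapsto\hat e$, $f\mapsto\hat f$ defines a unital $*$-homomorphism $\Theta:F\to\cC(F[t])$. We claim that
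\begin{equation}\label{eq:onD}
\Theta(x)=rx\oplus0\oplus0\oplus\cdots\qquad(x\in D_N).
\end{equation}
For $N=I$ this is clear. For $N=J$ we have $c+c^*=1$ and $k+k^*=1$, whence $\Theta(p)=1-\hat f-\hat f^*=rp\oplus0\oplus\cdots$, as claimed. Since $D_N$ generates $N$ as an ideal, \eqref{eq:onD} shows that $\Theta$ maps $N$ into the ideal $\cM(N[t])=(\cM N)[t]$. In other words, $\Theta$ restricts to a homotopy
\[
N\to(\cM N)[t].
\]
It remains to compute its ends. Let $\Theta_0,\Theta_1:F\to\cC(F)$ be the evaluations of $\Theta$ at $t=0,1$.

At $t=0$ the first block of $\hat f$ is $\diag(f,c,c)$. So $\hat e$ and $\hat f(0)$ are both block diagonal for the partition $\N=\{1\}\sqcup\{2,3,\dots\}$, and $\Theta_0$ is the direct sum of $\id_F$ and a second homomorphism. By \eqref{eq:onD} the latter vanishes on $D_N$, hence on $N$. Thus $\Theta_0|_N=\iota_1$.

At $t=1$ the first block of $\hat f$ is $\diag(c,c,f)$. So $\Theta_1$ is a direct sum of two homomorphisms for the partition $\N=\{1,2\}\sqcup\{3,4,\dots\}$. By \eqref{eq:onD} the first vanishes on $D_N$, hence on $N$. The second is given by
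\[
e\mapsto h\oplus h\oplus\cdots,\qquad f\mapsto f\oplus k\oplus k\oplus\cdots,
\]
so all its values are matrices over $D$. It sends $x\in D_N$ to $E_{33}x$. Since $\cM D_N$ is an ideal of $\cC(D)$, it follows that $\Theta_1(N)\subset\cM D_N$. The resulting map $\beta:N\to\cM D_N$ satisfies \eqref{eq:goal}.
\end{proof}

\begin{coro}\label{coro:v}
There are isomorphisms $H(V)\cong H(I\cap J)\cong H(q)[1]$.
\end{coro}
\begin{proof}
Since $1=(f+f^*)+p\in I+J$, the quotient maps of $F$ restrict to surjections $\pi:J\to\Lambda$ and $I\to Q$, both with kernel $I\cap J$.

We have $\pi(p)=1$, so the composite of $\ell\cong D_J\subset J$ with $\pi$ is $\eta$. This gives a map of extensions
\[
\xymatrix{\Omega\Lambda\ar@{=}[d]\ar[r]&V\ar[d]\ar[r]&\ell\ar[d]\\
\Omega\Lambda\ar[r]&P_\pi\ar[r]&J.}
\]
The rows are semi-split, by $x\mapsto(x,t\eta(x))$ and $x\mapsto(x,t\pi(x))$. By Proposition \ref{prop:rot} for $J$, the map $V\to P_\pi$ is an equivalence. The extension $I\cap J\into P_\pi\onto P\Lambda$ is semi-split by Lemma \ref{lem:free}, and $H(P\Lambda)=0$. So $I\cap J\to P_\pi$ is an equivalence too, which gives the first isomorphism.

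Let $I_0\subset I$ be the preimage of $q\subset Q$. We have extensions
\[
I_0\into I\onto\Lambda,\qquad I\cap J\into I_0\onto q,
\]
which are semi-split by Lemmas \ref{lem:free} and \ref{lem:matrix}. The surjection $I\to\Lambda$ restricts to an isomorphism on $D_I$, so it is an equivalence by Proposition \ref{prop:rot} for $I$. Hence $H(I_0)=0$, and the boundary map $\partial:H(q)[1]\to H(I\cap J)$ of the second extension is an isomorphism.
\end{proof}

\section{The fundamental theorem}\label{sec:fund}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:u} and the proof of Corollary \ref{coro:v}, for every homology theory $H$ all the arrows in
\begin{equation}\label{eq:zigzag}
H(V)\longrightarrow H(P_\pi)\longleftarrow H(I\cap J)\overset{\partial}{\longleftarrow}H(q)[1]\longleftarrow H(U_-)[1]
\end{equation}
are isomorphisms. Let $A\in\ahas$. Tensor products preserve semi-split extensions and the maps in parts i) and ii) of Definition \ref{defi:theory}. So $B\mapsto H({}_\epsilon M_2BA)$ is again a homology theory. Applying \eqref{eq:zigzag} to it, and then Lemma \ref{lem:sign}, we obtain
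\[
H({}_\epsilon M_2VA)\cong H({}_\epsilon M_2U_-A)[1]\cong H({}_{-\epsilon}M_2UA)[1].
\]
Each arrow involved is either induced by a fixed $*$-homomorphism tensored with $A$, or is the boundary map of a fixed extension tensored with $A$. Hence the isomorphism is natural in $A$.
\end{proof}

We close with a property of the isomorphism that is not needed above. Up to sign, it is the compatibility used for the $12$-term exact sequence in \cite[Section 12]{cv}.

\begin{rem}\label{rem:twist}
Let $\theta:H(V)\iso H(U_-)[1]$ be the isomorphism \eqref{eq:zigzag}. Let $\tau:\Lambda\to\Lambda$ exchange the coordinates, and let $d:Q\to\Lambda$ take the diagonal at $t=1$; thus $d$ extends the canonical map $U_-\to\Lambda$. Write $\partial_J$ and $\partial_I$ for the boundary maps of $I\cap J\into J\onto\Lambda$ and $I\cap J\into I\onto Q$. Under $H(V)\cong H(I\cap J)$, the map $\partial_J$ completes $H(V)\to H(\ell)\to H(\Lambda)$ to a distinguished triangle. Omitting $H$ and $[1]$, we have
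\[
d\,\theta\,\partial_J=\tau-\id.
\]
Indeed, $\partial_J$ and $\partial_I$ are the components of the boundary map of $I\cap J\into F\onto\Lambda\oplus Q$. The maps $(\id,i_e)$ and $(0,i_f)$ from $\Lambda$ to $\Lambda\oplus Q$ lift to $F$, so $\partial_J+\partial_Ii_e=0=\partial_Ii_f$. Since $\nabla i_f=\nabla i_e$, the difference $i_f-i_e$ factors through a map $\kappa:H(\Lambda)\to H(q)$. Then $\partial_J=\partial_I(i_f-i_e)=\partial\kappa$, and so $d\,\theta\,\partial_J=di_f-di_e=\tau-\id$.
\end{rem}

\end{document}
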